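\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,tcolorbox}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\zo}{\{0,1\}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Enc}{\mathrm{Enc}}
\newcommand{\Dec}{\mathrm{Dec}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\NP}{\mathsf{NP}}
\tcbset{colback=white,arc=1mm,boxrule=0.25mm}

\begin{document}
\title{Samplability helps whenever learning is hard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Blanc, Koch, Lange, Strassle, and Tan (2025) gave a class of polynomial-size circuits that is efficiently learnable under all samplable distributions but not under all distributions. They assume one-way functions together with a new conjecture, the existence of explicit evasive sets.

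For nonuniform learners we obtain the separation from the weakest possible assumption: it holds if and only if some class of polynomial-size circuits is hard to PAC learn. In particular, one-way functions alone suffice. For uniform learners we recover their theorem with the conjecture replaced by one of its consequences, that $\NP$ has witnesses of high circuit complexity. In particular, exponentially secure one-way functions alone suffice.

Our concepts do not try to stop a generator from producing many positive examples. They ensure that a small generator can do so only by giving away the concept's secret keys.
\end{abstract}

\section{Introduction}

A learner in Valiant's PAC model~\cite{Val84} must cope with every distribution over examples, however costly that distribution is to generate. In the samplable PAC model of Blum, Furst, Kearns, and Lipton~\cite{BFKL93}, the examples come from a polynomial-size circuit, and the learner's running time may grow with the size of that circuit. We ask when this restriction makes more concept classes efficiently learnable.

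\paragraph{The known separation.} Blanc, Koch, Lange, Strassle, and Tan~\cite{BKLST25} separated the two models unconditionally using concepts of exponential circuit complexity. For concepts with polynomial-size circuits, their separation needs one-way functions and a conjectured family of \emph{explicit evasive sets}. Such a set has superpolynomial size and an efficient membership test, yet a small generator can do little more than memorize some of its elements. They proved the conjecture relative to a random oracle.

\subsection{This work}

\paragraph{A separation from the minimal assumption.} There can be no separation unless something is hard to learn. Our main result is that nothing more is needed when learners, like generators, are circuits.

\begin{tcolorbox}
\begin{theorem}[See Theorem~\ref{thm:main-formal} for the formal version]\label{thm:main}
For nonuniform learners, the following are equivalent.
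\begin{enumerate}
\item[(i)] Some class of polynomial-size circuits is hard to learn in standard PAC.
\item[(ii)] Some class of polynomial-size circuits is hard to learn in standard PAC and easy to learn in samplable PAC.
\end{enumerate}
\end{theorem}
\end{tcolorbox}

Statement (i) is a worst-case assumption that is not known to imply one-way functions. If one-way functions do exist, the separation holds at every large input length and rules out even weak learning.

\begin{corollary}\label{cor:owf}
Suppose one-way functions exist. There is a class of linear-size circuits that, for all $s\ge n$ and $\eps>0$, is learnable to error $\eps$ under all size-$s$ distributions in time $\poly(s/\eps)$ with $O(s\log s)$ bits of advice. In standard PAC, no polynomial-size learner achieves error $\frac12-\frac1{\poly(n)}$ on it for infinitely many $n$.
\end{corollary}

\paragraph{Uniform learners.} The advice above is just an incompressible string. It can be removed if $\NP$ \emph{has hard witnesses}, meaning that no fixed polynomial bounds the circuit complexity of $\NP$ witnesses (Definition~\ref{def:witness}).

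\begin{tcolorbox}
\begin{theorem}[See Theorem~\ref{thm:uniform-formal} for the formal version]\label{thm:uniform}
If one-way functions exist and $\NP$ has hard witnesses, then the separation holds with uniform polynomial-time learners in samplable PAC.
\end{theorem}
\end{tcolorbox}

Explicit evasive sets yield hard witnesses, so Theorem~\ref{thm:uniform} contains the computational separation of~\cite{BKLST25}. Hard witnesses also follow if $\mathsf E$ requires exponential-size deterministic circuits, or if exponentially secure one-way functions exist (Proposition~\ref{prop:witness}). The last assumption therefore gives the uniform separation by itself.

\subsection{Extensions}

\paragraph{Online learning.} The online separation for polynomial-size circuits in~\cite{BKLST25} assumes a stronger form of their conjecture and bounds the \emph{rate} of mistakes. With advice, we bound the \emph{total number} of mistakes against a size-$s$ adversary by $\poly(s)$, and assume only one-way functions. See Section~\ref{sec:online}.

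\section{Technical overview}

Each of our examples carries an index $z$, and a well-formed example is labeled by a pseudorandom bit $\varphi(z)$. If few indices appear among the positive examples, the learner memorizes. We arrange that if many indices appear and the generator is small, the learner can compute a secret $\Delta$ that contains $\varphi$.

\paragraph{A secret that one message hides.} Let $x\in\zo^N$ be a random string, longer than the description of the generator and known to the learner. View $\Delta$ as a $0/1$ vector modulo $2N$, and let $K_1,\dots,K_N$ be pseudorandom vectors. The concept is too small to store $x$, but it can publish the short checksum $\sigma=\sum_i(-1)^{x_i}(K_i+x_i\Delta)$. Suppose the generator must send some $y\in\zo^N$ together with all the vectors $W_i=K_i+y_i\Delta$. Then
\begin{equation}\label{eq:distance}
\sum_{i=1}^N(-1)^{x_i}W_i-\sigma=\sum_{i=1}^N(-1)^{x_i}(y_i-x_i)\Delta=\mathrm{dist}(x,y)\cdot\Delta \pmod{2N},
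\end{equation}
where $\mathrm{dist}$ is Hamming distance. Every $y\ne x$ reveals $\Delta$, even if $y$ was chosen with full knowledge of the concept. For $y=x$ the checksum is redundant and the masks $K_i$ hide $\Delta$. An arbitrary distribution can send $x$, and a small generator cannot.

\paragraph{Forcing a long message.} The message is also too long for the concept to read. Each example instead holds a few views of a PCP of proximity for its correctness, selected from $z$ by an extractor. Each bit in a view is presented by one of two tags, whose XOR reveals $\Delta$. Once many indices have appeared, the views cover most of the verifier's coin strings. Then either two views conflict or they determine a correct message.

\paragraph{Avoiding circularity.} To predict labels, the learner must also recognize well-formed examples. We cannot safely put the keys that hide $\Delta$ inside $\Delta$. We use one copy of the construction for each scale $N$, and the secret at a scale contains only $\varphi$ and the keys of \emph{higher} scales. The conditions at the remaining scales involve just $\poly(N)$ views, and the learner memorizes these.

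\paragraph{The assumption.} The construction never needs to sample a key efficiently. A distribution over small circuits with pseudorandom truth tables suffices, and we build one from any class that is hard in samplable PAC. Now take a class that is hard in standard PAC. Either it is easy in samplable PAC and already separates the models, or it supplies our keys.

\section{Related work}

\paragraph{Separations.} The closest work is~\cite{BKLST25}, whose model we follow and whose memorizing learner is the starting point for ours. As explained there, separations relative to particular oracles follow from~\cite{Xia10,HN22}.

\paragraph{Pseudorandomness from hardness of learning.} Oliveira and Santhanam~\cite{OS17} used the minimax theorem to obtain pseudorandom functions from nonuniform hardness of learning. Pich~\cite{Pic20} treated random examples from the uniform distribution. Lemma~\ref{lem:keys} follows this approach for unknown samplable distributions. It also uses Levin's proof of the XOR lemma~\cite{Lev87} (see~\cite{BL93} for the use of XOR in learning), the hashing technique of~\cite{HILL99}, and a keyed form of the tree of~\cite{GGM86}, in the spirit of~\cite{DN02}.

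\paragraph{Other ingredients.} Disclosing a secret upon inconsistent answers goes back to electronic cash~\cite{CFN88}, and tags with a common offset appear in free-XOR garbling~\cite{KS08}. Identity~\eqref{eq:distance} is a form of conditional disclosure of secrets for nonzero inner product; see~\cite{GKW15} for such schemes. The circuit complexity of witnesses is studied in~\cite{IKW02,MW18}. Lemma~\ref{lem:avoid} adapts the tree argument of Je\v r\'abek~\cite{Jer04} and Korten~\cite{Kor21}.

\section{Discussion and future work}

Theorem~\ref{thm:main} identifies the exact assumption for nonuniform learners. For uniform learners we fall short of this: we do not know whether polynomially secure one-way functions suffice without hard witnesses. We also bypass the conjecture on explicit evasive sets without settling it.

Against nonuniform learners, our hard distribution depends on the target concept, as the PAC model allows. Against uniform learners one distribution per input length suffices. It would be interesting to have the latter property in both settings.

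\section{Preliminaries}

Logarithms are base two and circuits have fan-in two. A \emph{size-$s$ distribution} over $\zo^n$ is the output of a circuit with at most $s$ gates on uniform input. We always take $s\ge n$, so there are $2^{O(s\log s)}$ such generators, and we may assume each has exactly $4s$ inputs. Two strings are \emph{$\delta$-close} if they differ in at most a $\delta$ fraction of positions. The symbols $c_0,c_1,\dots$ denote absolute integer constants.

\subsection{Learning theory}

A learner receives independent labeled examples and outputs a circuit. It \emph{learns $\C_n$ to error $\eps$ under $\D$} if, for every target in $\C_n$, its output has error at most $\eps$ under $\D$ with probability at least $2/3$. An efficient \emph{nonuniform} learner is a family of polynomial-size randomized circuits. An efficient \emph{uniform} learner is a randomized polynomial-time machine.

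\begin{definition}
A class $\C=\{\C_n\}$ is \emph{learnable in standard PAC} if, for every constant $b$, some efficient learner learns $\C_n$ to error $n^{-b}$ under all distributions, for all large $n$. It is \emph{learnable in samplable PAC} if this holds with all size-$n^b$ distributions in place of all distributions.
\end{definition}

\subsection{Pseudorandom keys}

A \emph{key} $\kappa\in\zo^\lambda$ describes a Boolean circuit with at most $\lambda$ inputs; a malformed key describes the zero function. Its \emph{table} is the sequence $\kappa(0),\kappa(1),\dots$, where $\kappa(i)$ is the output on the low-order bits of $i$.

\begin{definition}
Let $T\le2^\lambda$. A distribution over keys in $\zo^\lambda$ is \emph{$(\lambda,T)$-pseudorandom} if no circuit of size $T$ distinguishes the first $T$ bits of the table from uniform with advantage more than $1/T$. The distribution need not be samplable.
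\end{definition}

As in~\cite{BKLST25}, one-way functions are secure against nonuniform adversaries.

\begin{fact}[\cite{HILL99,GGM86}]\label{fact:owf}
If one-way functions exist, there are $(\lambda,T(\lambda))$-pseudorandom distributions for all large $\lambda$, with $T(\lambda)=\lambda^{\omega(1)}$.
\end{fact}

\begin{fact}[Leftover hash lemma~\cite{HILL99}]\label{fact:lhl}
If $X$ has min-entropy at least $a+g$ and $h$ is a random $\mathbb F_2$-linear map to $a$ bits, then $(h,h(X))$ is within statistical distance $2^{-g/2}$ of $(h,\mathrm{uniform})$.
\end{fact}

\subsection{Codes, extractors, and PCPs of proximity}

\begin{fact}[Codes~\cite{Spi96}]\label{fact:code}
There are a power of two $c_0$, a constant $\delta\in(0,\frac14]$, and polynomial-time maps $\Enc:\zo^b\to\zo^{c_0b}$ and $\Dec:\zo^{c_0b}\to\zo^b$, for all $b$, such that $\Dec(w)=m$ whenever $w$ is $2\delta$-close to $\Enc(m)$.
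\end{fact}

We fix this $\delta$. Extractors with logarithmic seed length that output half of the min-entropy give the following.

\begin{fact}[Extractors~\cite{GUV09}]\label{fact:ext}
For some $D=\poly(\lambda)$ and all $2r\le\ell\le\lambda$, there is a map $\Ext_r:\zo^\ell\times[D]\to\zo^r$, computable in time $\poly(\lambda)$, such that $|\Ext_r(I\times[D])|\ge(1-\delta)2^r$ whenever $|I|\ge2^{2r}$.
\end{fact}

\begin{fact}[PCPs of proximity~\cite{Mie09}, building on~\cite{BGHSV05}]\label{fact:pcpp}
Let $P\in\NP$ be a language of pairs and let $\delta'>0$ be constant. There is a verifier that is given $x$ and $|y|$, and oracle access to $y$ and a proof, with the following properties, where $K=|x|+|y|$. The proof has length $\poly(K)$. The verifier tosses $O(\log K)$ coins, makes $O(1)$ nonadaptive queries, and runs in time $\poly(|x|,\log K)$. If $(x,y)\in P$, some proof is always accepted. If some proof is accepted with probability above $1/2$, then $y$ is $\delta'$-close to a string $y'$ with $(x,y')\in P$.
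\end{fact}

\begin{proposition}\label{prop:verifier}
There are constants $q,c_1$ and a verifier $V$ as follows. Its input is a nondeterministic machine $M$, lengths $b',b$, and a power of two $\tau\ge\max\{|M|,b',b,2\}$. Its oracles are $w'\in\zo^{c_0b'}$, $w\in\zo^{c_0b}$, and $\pi\in\zo^{\tau^{c_1}}$. It tosses $c_1\log\tau$ coins, makes at most $q$ nonadaptive queries, and runs in time $\poly(|M|,\log\tau)$. Call $(m',m)$ \emph{valid} if $M$ accepts it within $\tau$ steps.
\begin{enumerate}
\item[(i)] If $(m',m)$ is valid, then $V$ always accepts $(\Enc(m'),\Enc(m),\pi)$ for some $\pi$.
\item[(ii)] If $V$ accepts $(w',w,\pi)$ with probability above $1/2$, then $w'$ and $w$ are $\delta$-close to $\Enc(m')$ and $\Enc(m)$ respectively, for some valid $(m',m)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Fact~\ref{fact:pcpp} with $\delta'=\delta/2$ to the language in which $x=(M,b',b,\tau)$ and $y$ consists of $b\tau$ copies of $\Enc(m')$ followed by $b'\tau$ copies of $\Enc(m)$, for a valid pair. It is in $\NP$ because $|y|\ge\tau$, and $K=O(\tau^3)$. Answer queries to any copy using $w'$ or $w$. The two parts of $y$ have equal length, which gives (ii). Pad the proof and the coins as needed.
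\end{proof}

We take $c_1$ large enough that $c_0\tau\le\tau^{c_1}$.

\section{Concepts that give away their keys}\label{sec:construction}

This section describes the concepts used in all our theorems and proves three lemmas about them.

\subsection{The construction}

Let $\lambda$ be large and put $L=3\lambda^2$. A \emph{blueprint} consists of integers $J\le\ell\le\lambda$ and, for each \emph{scale} $j\in[J]$, a nondeterministic machine $M_j$ and powers of two $b_j\le\tau_j$. We require $|M_j|\le\lambda^2$, $\lambda^3\le\tau_1\le\dots\le\tau_J$, and
\[
k_j:=\tau_j^{2c_1}\le Z:=2^\ell.
\]
We also write $k'_j=(c_0b_j)^2$, which is at most $k_j$. Let $V_j$ be $V$ on input $(M_j,\lambda+L,b_j,\tau_j)$.

Given the blueprint, a concept is specified by a tuple $\theta$. It consists of a key $\varphi$ and, for each scale, two keys $\alpha_j,\beta_j$ and a \emph{checksum} $\sigma_j\in\zo^{\lambda^4}$. The \emph{header} of $\theta$ is the blueprint together with the checksums. The \emph{secret} at scale $j$ is
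\[
\Delta_j=(\varphi,\alpha_{j+1},\beta_{j+1},\dots,\alpha_J,\beta_J),
\]
padded with zeros to $L$ bits.

\paragraph{Tags.} Scale $j$ has $c_0b_j$ \emph{message positions} and $\tau_j^{c_1}$ \emph{proof positions}, which index the oracles $w$ and $\pi$ of $V_j$. Cut the table of $\beta_j$ into consecutive blocks $P_{j,p}\in\zo^{L+1}$, one for each position $p$. If $p$ is a message position, reset the first bit of its block to $0$. For $a\in\zo$ define
\[
\mathrm{tag}_j(p,a)=P_{j,p}\oplus a\cdot(1,\Delta_j).
\]
The two tags of a position XOR to $(1,\Delta_j)$. At a message position, the first bit of the tag is $a$.

\paragraph{Checks.} A \emph{check} at scale $j$ is a pair $(u,\rho)$, where $u$ is a message position, called the \emph{probe}, and $\rho$ is a coin string for $V_j$. There are at most $k_j$ checks. An \emph{answer} to the check is a list of $(L+1)$-bit \emph{entries}: one for $u$, and one for each query of $V_j(\rho)$ to $w$ or $\pi$. The positions involved can be computed from the blueprint and the check alone.

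An answer is \emph{legal} if each entry is a tag of its position, and $V_j(\rho)$ accepts the bits that these tags represent when its first oracle is $w'=\Enc(\alpha_j,\Delta_j)$. Each check has at most $2^{q+1}$ legal answers.

\paragraph{The concept.} An example consists of a header, an \emph{index} $z\in\zo^\ell$, and, for each $j\in[J]$ and $d\in[D]$, an answer to the scale-$j$ check
\[
\bigl(\Ext_{\log(c_0b_j)}(z,d),\ \Ext_{c_1\log\tau_j}(z,d)\bigr).
\]
The concept $f_\theta$ outputs $1$ exactly when the header is that of $\theta$, all answers are legal, and $\varphi(z)=1$.

Evaluating $f_\theta$ from $\theta$ takes time $\poly(\lambda)$, for a polynomial that does not depend on the blueprint. Fix $c_2$ so that $\lambda^{c_2}$ bounds the length of an example, the length of $\theta$ with its blueprint, the circuit size of $f_\theta$, and the quantity $1+2^{q+1}\lambda D$. At input length $n$ we use $\lambda=\lfloor n^{1/c_2}\rfloor$ and ignore surplus input bits. Thus $f_\theta$ has a circuit of size at most $n$.

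\subsection{Many indices force a valid message}

Consider a sequence of positive examples of $f_\theta$. A \emph{conflict} at scale $j$ is a pair of different entries for the same position. Their XOR reveals $\Delta_j$.

The \emph{message} at scale $j$ is defined from the shortest prefix with $k'_j$ distinct indices. For each position probed in that prefix, take the first bit of its first probe entry. Fill the other message positions with zeros, call the result $\widetilde w$, and let the message be $\Dec(\widetilde w)$. Computing it requires no keys.

\begin{lemma}\label{lem:force}
If the sequence has at least $k_j$ distinct indices and no conflict at scale $j$, then its message $m$ is such that $M_j$ accepts $((\alpha_j,\Delta_j),m)$ within $\tau_j$ steps.
\end{lemma}

\begin{proof}
Each position that occurs has a single tag, and so a single bit. Extend these bits by zeros to strings $w,\pi$. By Fact~\ref{fact:ext}, at least $3/4$ of the coin strings occur in checks with legal answers. On each of them $V_j$ accepts $(\Enc(\alpha_j,\Delta_j),w,\pi)$. Proposition~\ref{prop:verifier} gives a valid pair $(m',m^*)$ whose encodings are $\delta$-close to the first two oracles. Decoding the first shows $m'=(\alpha_j,\Delta_j)$.

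By Fact~\ref{fact:ext} again, the prefix probes at least a $1-\delta$ fraction of the message positions, and $\widetilde w$ agrees with $w$ there. Hence $\widetilde w$ is $2\delta$-close to $\Enc(m^*)$, and $m=m^*$.
\end{proof}

\subsection{The learner}

The \emph{basic learner} processes examples one at a time. It stores the header, the indices, and the triples (scale, check, answer) that it sees in positive examples. Its hypothesis accepts an example if the header, the index, and all the triples have been stored.

Given $\Delta_j$ and the header, it can \emph{unlock scale $j$}. From then on it tests $\varphi(z)=1$ and the legality of answers at scales above $j$ directly, using stored triples only at scales up to $j$. This is possible because $\Delta_j$ determines $\varphi$ and $\alpha_i,\beta_i,\Delta_i$ for every $i>j$.

\begin{lemma}\label{lem:learner}
For every target $f_\theta$, the basic learner has the following properties.
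\begin{enumerate}
\item[(i)] Before unlocking, it makes at most $kn$ mistakes while storing at most $k$ indices.
\item[(ii)] After unlocking scale $j$, it makes at most $k_jn$ further mistakes.
\item[(iii)] For every integer $B\ge0$, on $m\ge20(B+1)/\eps$ independent examples, the probability that it makes at most $B$ mistakes and ends with error above $\eps$ is at most $1/20$.
\end{enumerate}
\end{lemma}

\begin{proof}
The hypothesis accepts only positive examples, and the set it accepts never shrinks, even upon unlocking. Before unlocking, every mistake adds an index or a triple. With $k$ indices there are at most $k(1+2^{q+1}JD)\le kn$ such items. After unlocking, every mistake adds a triple at a scale $i\le j$. There are at most $2^{q+1}\sum_{i\le j}k_i\le k_jn$ of these.

For (iii), let $\nu$ count the rounds that begin with error above $\eps$ and at most $B$ earlier mistakes. At most $B+1$ mistakes occur in these rounds, so $\eps\,\E[\nu]\le B+1$. The error never increases, so the event in question implies $\nu=m$. Apply Markov's inequality.
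\end{proof}

\subsection{Hardness in standard PAC}

A \emph{hiding rule} for scale $j$ is a circuit $F_j$ of size at most $Z$ that maps $(K,\Delta)\in\zo^Z\times\zo^L$ to a message and a checksum, and satisfies two conditions.
\begin{enumerate}
\item[(a)] If $K$ is the first $Z$ bits of the table of any key $\alpha$, then $M_j$ accepts $((\alpha,\Delta),m)$ within $\tau_j$ steps, where $m$ is the message output.
\item[(b)] If $K$ is uniform, the distribution of $F_j(K,\Delta)$ does not depend on $\Delta$.
\end{enumerate}
A blueprint with hiding rules \emph{defines the class} of all $f_\theta$ in which the keys are arbitrary and each $\sigma_j$ is the checksum that $F_j$ outputs on the table of $\alpha_j$ and the secret $\Delta_j$.

\begin{lemma}\label{lem:hard}
There is a constant $\gamma\in(0,\frac12]$ such that the following holds for all large $n$. Consider a class defined as above, with $n\le Z\le T^\gamma$. There are distributions $\D_\theta$ such that, if the keys of $\theta$ are drawn independently from a $(\lambda,T)$-pseudorandom distribution, then any learner of size $\sqrt Z$ run on $(f_\theta,\D_\theta)$ attains error at most $\frac12-Z^{-1/4}$ with probability at most $1/Z$.
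\end{lemma}

\begin{proof}
Let $m_j$ be the message output by $F_j$. By (a) and Proposition~\ref{prop:verifier}, there is a proof $\pi_j$, depending only on $(\alpha_j,\Delta_j)$, with which $V_j$ always accepts. Let $e(z)$ be the example with the header of $\theta$ and index $z$ whose entries are the tags of the bits of $\Enc(m_j)$ and $\pi_j$. Then $f_\theta(e(z))=\varphi(z)$. Let $\D_\theta$ be the distribution of $e(z)$ for uniform $z$.

Consider the experiment that lists all $Z$ pairs $(e(z),\varphi(z))$, runs the learner on random members of the list, and tests whether its error on the list is at most $\frac12-Z^{-1/4}$. We change the experiment as follows, for $j=1,\dots,J$ in order. At the start of step $j$, the entries and checksums of lower scales will be independent of all keys.

First replace the table of $\beta_j$ by a uniform string. The key $\beta_j$ belongs only to the secrets of lower scales, so at this point it is used only through its table. After the replacement, the tag used at a proof position is uniform, and the tag used at a message position is the message bit followed by $L$ uniform bits. These random strings are independent across positions. Only one tag per position is ever used, so we can generate the tags from $m_j$ alone, without $\pi_j$ or $\Delta_j$.

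Now $\alpha_j$ is used only through its table, as the first input to $F_j$. Replace this table by a uniform string. By (b), we may then replace the second input of $F_j$ by $0^L$. Scale $j$ is now independent of all keys.

After step $J$, the key $\varphi$ is used only for the labels, and we replace its table too.

In each of these $2J+1$ replacements, fix all other randomness and hardwire everything that does not depend on the table being replaced, including the proofs at higher scales. What remains is a circuit of size $Z^{O(1)}$ that reads the first $Z^{O(1)}$ bits of the table. Both exponents are absolute, so both quantities are at most $T$ for small enough $\gamma$. Each replacement therefore changes the success probability by at most $1/T$.

In the last experiment the labels are independent uniform bits, of which the learner sees $O(\sqrt Z)$. It must be right on at least $Z/2+Z^{3/4}$ indices. By Hoeffding's inequality this has probability at most $e^{-\sqrt Z}$. Finally, $e^{-\sqrt Z}+(2J+1)/T\le1/Z$.
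\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\begin{theorem}[Formal version of Theorem~\ref{thm:main}]\label{thm:main-formal}
Let all learners be nonuniform. There is a class of polynomial-size circuits that is learnable in samplable PAC but not in standard PAC if and only if there is a class of polynomial-size circuits that is not learnable in standard PAC.
\end{theorem}

The theorem follows from two lemmas.

\begin{lemma}[Pseudorandom keys give a separation]\label{lem:separation}
Let $n$ be large, $\lambda=\lfloor n^{1/c_2}\rfloor$, and $T\ge(2n)^{1/\gamma}$. If a $(\lambda,T)$-pseudorandom distribution exists, there is a class $\C_n$ of size-$n$ circuits with the following properties.
\begin{enumerate}
\item[(i)] For all $s\ge n$ and $\eps>0$, it is learnable to error $\eps$ under all size-$s$ distributions in time $\poly(s/\eps)$, using $O(s\log s)$ bits of advice that depend only on $\C_n$ and $s$.
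\item[(ii)] No learner of size $T^{\gamma/5}$ learns it to error $\frac12-T^{-\gamma/5}$ under all distributions.
\end{enumerate}
\end{lemma}

\begin{lemma}[Hardness in samplable PAC gives pseudorandom keys]\label{lem:keys}
There is an integer constant $C$ such that the following holds for all large $s\ge n$ and all $s\le T\le2^s$. If no learner of size $T^C$ learns size-$s$ circuits on $n$ inputs to error $1/s$ under all size-$s$ distributions, then an $(s^C,T)$-pseudorandom distribution exists.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:separation}}

\paragraph{The blueprint.} Let $Z$ be the largest power of two that is at most $T^\gamma$, and let $c_3\ge5$ be a large constant. There is one scale for each power of two $N\ge\lambda$ with $N^{2c_1c_3}\le Z$. It has $b=N^5$ and $\tau=N^{c_3}$.

On input $((\alpha,\Delta),m)$, its machine parses the beginning of the table of $\alpha$ as vectors $K_1,\dots,K_N\in\mathbb Z_{2N}^L$. It accepts if $m$ is $(y,W_1,\dots,W_N)$ padded with zeros, where $y\in\zo^N$ and $W_i=K_i+y_i\Delta$ for every $i$. This takes at most $\tau$ steps if $c_3$ is large enough.

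\paragraph{The advice.} For a large constant $c_4$, let $N(s)$ be the least power of two that is at least $c_4s\log s$. Fix a scale $N$. Take any tuple $\theta$ for this blueprint, \emph{with arbitrary checksums}, and any size-$s$ generator $G$ with $s\ge n$ and $N(s)=N$. Draw an infinite sequence of examples from $G$ and keep those that are positive for $f_\theta$. Let $Y_{\theta,G}$ be the first $N$ bits of their message at this scale, or $\bot$ if too few indices appear.

At most ten strings are taken by $Y_{\theta,G}$ with probability at least $1/10$. The number of pairs $(\theta,G)$ is $2^n\cdot2^{O(N/c_4)}<2^{N/2}$. We can therefore fix $x_N\in\zo^N$ such that
\begin{equation}\label{eq:advice}
\Pr[Y_{\theta,G}=x_N]<1/10\qquad\text{for all such }\theta,G.
\end{equation}
Since the count covered all checksums, we are free to define the checksums from these strings.

\paragraph{The class and its hardness.} Write $x=x_N$. The rule for scale $N$ computes $W_i=K_i+x_i\Delta$ and outputs the message $(x,W_1,\dots,W_N)$ and checksum $\sum_i(-1)^{x_i}W_i$, both padded with zeros. It has size at most $N^{c_3}\le Z$ and satisfies (a). It satisfies (b) because uniform $K_i$ give uniform $W_i$, and the output depends on $\Delta$ only through the $W_i$. Let $\C_n$ be the class defined by these rules. Since $Z^{1/4}\ge T^{\gamma/5}$, Lemma~\ref{lem:hard} gives part (ii).

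\paragraph{Learning in samplable PAC.} Given $s$, let $N=N(s)$ and $k=N^{2c_1c_3}$. Run the basic learner on $\lceil20(2kn+1)/\eps\rceil$ examples. If $k>Z$, it makes at most $Zn\le kn$ mistakes, and Lemma~\ref{lem:learner}(iii) finishes the proof.

Otherwise $N$ is a scale, say the $j$th, with $k_j=k$. The advice is $x_N$. When the number of stored indices reaches $k$, look for a conflict at scale $j$. A conflict reveals $\Delta_j$. If there is none, Lemma~\ref{lem:force} shows that the message is $(y,W_1,\dots,W_N)$ with $W_i=K_i+y_i\Delta_j$. If $y\ne x_N$, compute the left side of~\eqref{eq:distance} using the checksum in the header. Since $0<\mathrm{dist}(x_N,y)<2N$, its nonzero coordinates are exactly the ones of $\Delta_j$. In either case, unlock scale $j$.

Unless $Y_{\theta,G}=x_N$, the learner makes at most $2kn$ mistakes by Lemma~\ref{lem:learner}. By~\eqref{eq:advice} and Lemma~\ref{lem:learner}(iii), its final error exceeds $\eps$ with probability at most $\frac1{10}+\frac1{20}$. It runs in time $\poly(s/\eps)$. \qed

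\subsection{Proof of Lemma~\ref{lem:keys}}

Notation in this subsection is local. Set $t=s^3$, $v=4st$, $k=v^3$, and $U=T^c$ for a large absolute constant $c$. A \emph{task} is a pair $(f,G)$ of a size-$s$ circuit and a size-$s$ generator. There are at most $2^{s^2}$ tasks. We view labels as signs.

An \emph{amplified example} consists of $X=(X_1,\dots,X_t)$, drawn from $t$ independent runs of $G$, and the label $\prod_if(X_i)$. It uses $v$ random bits. Let $H\le v$ be the Shannon entropy of $X$, and call $\lfloor kH\rfloor$ the \emph{type} of the task. There are at most $kv+1$ types.

\begin{claim}\label{claim:xor}
Let $\eta=1/(2U)$ and $\eps=1/(10s)$. There is a $\poly(U)$-time algorithm that, given labeled examples and a circuit $g$ of size $O(U)$, outputs $2t$ hypotheses. If $\E[g(X)\prod_if(X_i)]\ge\eta$, then with probability at least $0.9$ one of them has error at most $5\eps$.
\end{claim}

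\begin{proof}
For $0\le i\le t$ define
\[
A(x_1,\dots,x_i)=\E\Bigl[g(x_1,\dots,x_i,X_{i+1},\dots,X_t)\prod_{j>i}f(X_j)\Bigr].
\]
The algorithm has $t$ rounds. Having chosen $x_1,\dots,x_i$, it uses $\poly(U)$ fresh labeled tuples to form an empirical estimate $\widehat a(x)$ of the function $a(x)=A(x_1,\dots,x_i,x)$. It outputs both hypotheses $\pm\mathrm{sign}(\widehat a)$. It then draws $\poly(U)$ fresh points and lets $x_{i+1}$ be one that maximizes $|\widehat a|$.

Write $A_i=A(x_1,\dots,x_i)$ and call $x$ \emph{large} if $|a(x)|>(1+\eps)|A_i|$. By the inequalities of Hoeffding and Markov, with probability at least $0.9$ the following hold in every round. The estimate is within $\eps\eta/4$ at all the fresh points, and also outside a set of mass $\eps$. If large points have mass at least $\eps\eta$, then one is drawn.

Suppose $|A_i|\ge\eta$ and large points have mass at least $\eps\eta$. Then $|A_{i+1}|\ge(1+\eps)|A_i|-\eps\eta/2\ge(1+\eps/2)|A_i|$. This cannot happen in all rounds, because $|A_t|=1$ and $(1+\eps/2)^t\eta\ge2^{\Omega(s^2)-O(s)}>1$.

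Consider the first round in which large points have mass below $\eps\eta$. The function $u(x)=\mathrm{sign}(A_i)f(x)a(x)$ has mean $|A_i|\ge\eta$. If $p=\Pr[u(x)\le|A_i|/2]$, then
\[
|A_i|\le p|A_i|/2+(1-p)(1+\eps)|A_i|+\eps\eta\le(1+2\eps-p/2)|A_i|.
\]
Thus $p\le4\eps$. Wherever $u(x)>|A_i|/2$ and the estimate is accurate, $\mathrm{sign}(A_i)\,\mathrm{sign}(\widehat a(x))=f(x)$.
\end{proof}

A \emph{predictor} is a circuit of size at most $U$ that receives $U$ amplified examples and a fresh $X$, and guesses the label of $X$.

\begin{claim}\label{claim:minimax}
There is a distribution $\mu$ over tasks of a single type on which every predictor succeeds with probability at most $\frac12+\frac1U$.
\end{claim}

\begin{proof}
Suppose not. By the minimax theorem, for each type there is a distribution over predictors with success probability at least $\frac12+\frac1U$ on every task of that type. For a fixed task, a predictor drawn from it has success probability at least $\frac12+\frac1{2U}$ with probability at least $1/U$. By a union bound, some list of $O(Us^2)$ predictors per type contains such a predictor for every task.

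Hardwire these lists into a learner. It gives each predictor $O(U)$ independent training sets, obtaining circuits $g(X)$. For a good predictor, the correlation of $g$ with the label has mean at least $1/U$, so it is at least $\eta$ with probability at least $\eta$. With probability $0.9$, some $g$ has correlation at least $\eta$. Apply Claim~\ref{claim:xor} to every $g$ and choose among the resulting hypotheses on a fresh sample of size $\poly(U)$. With probability at least $2/3$, the choice has error at most $1/s$. This learner has size $\poly(U)\le T^C$ for large $C$, a contradiction.
\end{proof}

Fix $\mu$ and let $a$ be its type. Changing one label at a time, Yao's reduction from prediction to distinguishing gives the following for all $m\le U$.
\begin{quote}
$(\ast)$ For a task drawn from $\mu$, no circuit of size $U/2$ distinguishes $m$ amplified examples from the same examples with uniform labels with advantage above $m/U$.
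\end{quote}

\paragraph{Gaining one bit.} Let $w=kv$. A string $r\in\zo^w$ generates $k$ amplified examples. Let $\xi(r)$ be their unlabeled parts and $y(r)$ their labels, written as bits. Draw a task from $\mu$, and independently draw random linear maps $h_1,h_2$ with output lengths
\[
a_1=\max\{0,a-k/4\},\qquad a_2=\max\{0,w-a-1-k/4\}.
\]
Since $a_1+a_2+k\ge w+1$, we can define a random function $F:\zo^w\to\zo^{w+1}$ by letting $F(r)$ be the first $w+1$ bits of
\[
\bigl(h_1(\xi(r)),\ h_2(r),\ y(r)\bigr).
\]
Every such $F$ has a circuit of size $\poly(s)$.

\begin{claim}\label{claim:stretch}
For independent uniform $r_1,\dots,r_T$, no circuit of size $U/4$ distinguishes $F(r_1),\dots,F(r_T)$ from uniform with advantage above $3Tk/U$.
\end{claim}

\begin{proof}
Fix the task and let $p(\xi)$ be the probability of $\xi$. Then $\log(1/p(\xi(r)))$ is a sum of $k$ independent variables in $[0,v]$, each of mean $H$. By Hoeffding's inequality it is within $k/8$ of $kH$, except with probability $2e^{-v/32}$. Call such values of $\xi$ typical.

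Conditioned on being typical, $\xi$ has min-entropy at least $kH-k/8-1$. Conditioned on any typical value of $\xi$, the string $r$ is uniform on at least $2^{w-kH-k/8}$ strings. By Fact~\ref{fact:lhl}, on average over the hash functions, $h_1(\xi)$ is within distance $\zeta$ of uniform and $(\xi,h_2(r))$ is within distance $\zeta$ of $(\xi,\mathrm{uniform})$, where $\zeta=2^{-\Omega(v)}\le1/U$. These statements are trivial for an output length of zero.

Given the task and hash functions, the $T$ evaluations are independent, and $y(r)$ is determined by $\xi(r)$. Replacing all the $h_2(r_i)$ by uniform strings therefore costs at most $T\zeta$ in advantage. Next replace all the $y(r_i)$ by uniform strings. This costs at most $Tk/U$ by $(\ast)$: the map $h_1$ is independent of the task, and applying it $T$ times takes size at most $U/4$. Replacing all the $h_1(\xi(r_i))$ costs a further $T\zeta$.
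\end{proof}

\paragraph{Building the table.} Independent copies $F_1,\dots,F_w$ of $F$ define a length-doubling map. On input $r_0$, compute $(r_i,o_i)=F_i(r_{i-1})$ for $i\in[w]$, where $o_i$ is one bit, and output $(o_1\cdots o_w,\,r_w)$.

Take a binary tree of depth $d=\lceil\log T\rceil\le s$ and label its root with a uniform $w$-bit string. Use an independent doubling map at each depth to label the children of all nodes at that depth. The table lists the first bits of the leaf labels. A circuit with the root and the $wd$ copies of $F$ hardwired computes any entry. Its description has at most $s^C$ bits for large $C$.

Replace the outputs of the copies of $F$ by uniform strings, one copy at a time, in the order they are applied. When a copy is replaced, it has at most $T$ inputs, which are independent, uniform, and used nowhere else. The rest of the table, followed by a size-$T$ distinguisher, can be computed in size $T\cdot\poly(s)\le U/4$. By Claim~\ref{claim:stretch}, the total advantage is at most $3wdTk/U$. This is at most $1/T$ for large $c$, since $s\le T$. \qed

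\subsection{Putting everything together}

\begin{proof}[Proof of Theorem~\ref{thm:main-formal}]
One direction is immediate. For the other, take a class of polynomial-size circuits that is not learnable in standard PAC. If it is learnable in samplable PAC, we are done.

Otherwise there is an integer $b$ such that, with $s=n^b$, size-$s$ circuits have no efficient learner with error $1/s$ under size-$s$ distributions. For every integer $k\ge1$, the hypothesis of Lemma~\ref{lem:keys} then holds with $T=s^k$ for infinitely many $n$. We obtain an increasing sequence $s_k$ for which $(s_k^C,s_k^k)$-pseudorandom distributions exist.

For all large $k$, use the class of Lemma~\ref{lem:separation} at length $n_k=s_k^{Cc_2}$. At other lengths use only the zero function. This class is learnable in samplable PAC. At length $n_k$, learning it to error $1/4$ under all distributions requires size $n_k^{\Omega(k)}$, so it is not learnable in standard PAC.
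\end{proof}

Corollary~\ref{cor:owf} follows by applying Lemma~\ref{lem:separation} at every large length, using Fact~\ref{fact:owf}.

\section{Hard witnesses and the proof of Theorem~\ref{thm:uniform}}

\begin{definition}\label{def:witness}
$\NP$ \emph{has hard witnesses} if for every constant $k$ there are a polynomial-time algorithm $R$ and a polynomial $p$ with the following property. For all large $\lambda$, there are a string $\xi$ with $|\xi|\le\lambda$ and an integer $d$ with $2^d\le p(\lambda)$ such that $\{w\in\zo^{2^d}:R(\xi,w)=1\}$ is nonempty and contains no truth table of a circuit of size at most $\lambda^k$.
\end{definition}

\begin{theorem}[Formal version of Theorem~\ref{thm:uniform}]\label{thm:uniform-formal}
Suppose one-way functions exist and $\NP$ has hard witnesses. There is a class $\C$ of linear-size circuits such that:
\begin{enumerate}
\item[(i)] $\C$ is learnable in samplable PAC by uniform learners.
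\item[(ii)] No efficient nonuniform learner learns $\C$ to error $0.49$ under all distributions.
\item[(iii)] There is one sequence of distributions under which no efficient uniform learner learns $\C$ to error $0.49$.
\end{enumerate}
\end{theorem}

\subsection{Assumptions that give hard witnesses}

\begin{proposition}\label{prop:witness}
Each of the following implies that $\NP$ has hard witnesses.
\begin{enumerate}
\item[(a)] (The conjecture of~\cite{BKLST25}.) There are a constant $c$ and sets $H_n\subseteq\zo^n$ of superpolynomial size, with polynomial-size membership circuits, such that for every polynomial $s$ and all large $n$, each size-$s$ distribution puts mass below $1/s$ on $H_n$ once some $s^c$ points are removed.
\item[(b)] Some language in $\mathsf E$ requires circuits of size $2^{\Omega(d)}$ at all large lengths $d$.
\item[(c)] Inverting some polynomial-time function $g$ on $m$-bit inputs requires circuits of size $2^{\Omega(m)}$ for all large $m$.
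\end{enumerate}
\end{proposition}

\begin{proof}
For (a), let $\xi$ describe the circuit for $H_n$, where $n=\lambda^{\Omega(1)}$. A witness lists $2^i$ distinct elements of $H_n$, each padded to a length that is a power of two. A circuit of size $\lambda^k$ for a witness gives a size-$s$ generator for the uniform distribution on the list, where the polynomial $s$ does not depend on $i$. Taking $2s^c\le2^i<4s^c$ contradicts (a).

For (b), the only witness is the truth table of the language at a suitable length $d=O(k\log\lambda)$.

For (c), let $m$ be a large multiple of $k\log\lambda$. Let $\xi$ contain $m$ and a linear map $h$ to $2m$ bits that is injective on $g(\zo^m)$; a random map works with positive probability. A witness is a table whose row $h(g(x))$ holds a preimage of $g(x)$ for every $x$, with rows padded as above. It can be checked in time $2^{O(m)}$. A circuit of size $\lambda^k$ for it would invert $g$ in size $\lambda^k\poly(m)$.
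\end{proof}

\subsection{Certifying incompressible messages}

For a constant $c_5$ fixed below, let $\mathcal U_a:\zo^a\to\zo^{2a}$ run a universal machine for $a^{c_5}$ steps on a padded program, and truncate or pad the output to $2a$ bits.

\begin{lemma}\label{lem:avoid}
Suppose $\NP$ has hard witnesses. Fix $j\ge1$ and let $a$ be the least power of two that is at least $\lambda^j$. For all large $\lambda$, some nondeterministic machine of description length at most $\lambda^2$ and running time $\lambda^{O_j(1)}$ accepts a nonempty subset of $\zo^{2a}$ that is disjoint from the range of $\mathcal U_a$.
\end{lemma}

\begin{proof}
Take $R,\xi,d$ from Definition~\ref{def:witness}, with $k$ large in terms of $j$ and $c_5$. Number the nodes of a depth-$d$ binary tree so that the root is $1$ and node $i$ has children $2i,2i+1$. For $1\le t\le2^d$, every path from the root to a leaf meets $S_t=\{t,\dots,2t-1\}$ exactly once. A labeling of $S_t$ by $a$-bit strings extends downward, with $\mathcal U_a$ mapping the label of a node to the labels of its children. Call the labeling \emph{good} if the first bits of the leaf labels form a witness accepted by $R(\xi,\cdot)$.

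The set $S_{2^d}$ of leaves has a good labeling. The set $S_1$ has none, since it would give a witness with circuit size $d\cdot\poly(a)\le\lambda^k$. Let $t\ge2$ be least such that $S_t$ has a good labeling.

The machine has $\xi,d,a,t$ hardwired. On input $y$, it guesses a labeling of $S_t$ in which the siblings $2t-2,2t-1$ carry the two halves of $y$, and accepts if the labeling is good. It accepts some $y$. If an accepted $y$ were equal to $\mathcal U_a(r)$, then replacing the siblings by their parent $t-1$, labeled $r$, would give a good labeling of $S_{t-1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:uniform-formal}}

\paragraph{The class.} Take $T=T(\lambda)$ from Fact~\ref{fact:owf} and let $Z=2^\ell$ be the largest power of two that is at most $T^\gamma$. At scale $j$, let $a_j$ be as in Lemma~\ref{lem:avoid} and put $b_j=2a_j$. The machine $M_j$ ignores its first input and runs the machine of that lemma on the message. Let $\tau_j$ be the least power of two that is at least $\lambda^{e_j}$, where $e_1\le e_2\le\cdots$ are constants large enough to cover $\lambda^3$, $b_j$, and the running time.

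Let $J\le\ell$ be largest such that the conclusion of the lemma holds with these time bounds and $k_j\le Z$, for all $j\le J$. Since $Z$ is superpolynomial, $J$ tends to infinity with $n$. The hiding rule $F_j$ outputs a fixed accepted message and the zero checksum. Let $\C_n$ be the class so defined.

\paragraph{Hardness in standard PAC.} Part (ii) follows from Lemma~\ref{lem:hard}. For (iii), enumerate the clocked polynomial-time learners. At length $n$, consider those among the first $n$ that can be simulated in size $\sqrt Z$. By Lemma~\ref{lem:hard} and Markov's inequality, each one attains error $0.49$ with probability $2/3$ on a set of tuples $\theta$ of measure at most $3/(2Z)$. As $3n<2Z$, one tuple $\theta_n$ defeats them all. Every fixed learner is considered at all large lengths, so the sequence $\D_{\theta_n}$ proves (iii).

\paragraph{Learning in samplable PAC.} Let $s=n^b$ and $\eps=1/s$. Fix a constant $j$ such that $a:=a_j\ge s^2$ for all large $n$. Set
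\[
m_1=20s(k'_jn+1),\qquad m_2=20s(2k_jn+1).
\]
Run the basic learner on $m_1$ examples. If it has stored fewer than $k'_j$ indices, output its hypothesis. Otherwise continue to a total of $m_2$ examples. If the number of indices reaches $k_j$ and there is then a conflict at scale $j$, unlock that scale. This is a uniform polynomial-time algorithm.

Fix a target $f_\theta$ and a size-$s$ generator $G$. Let $\mathcal B$ be the event that $k'_j$ indices are stored within $m_1$ examples, and $k_j$ indices are stored within $m_2$ examples with no conflict at scale $j$ up to that point. Apply Lemma~\ref{lem:learner} to runs of length $m_1$ and of length $m_2$. The output has error above $\eps$ with probability at most $\frac1{20}+\frac1{20}+\Pr[\mathcal B]$. It remains to show $\Pr[\mathcal B]\le1/T$.

The event $\mathcal B$ is decided by a circuit of size $\poly(n)\le T$ from the $4sm_2$ random bits used by $G$. If $\Pr[\mathcal B]>1/T$, then $\mathcal B$ occurs when those bits are taken from the table of some key $\kappa$. By Lemma~\ref{lem:force}, $M_j$ accepts the message $y$ of this run. So $y$ is outside the range of $\mathcal U_a$.

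However, $y$ is determined by the first $m_1$ examples. A program containing $G,\theta,\kappa$, the blueprint, and $n,j,m_1$ can generate these examples, label them, and compute $y$. Its length is $O(s\log s)\le a$. Its running time is a fixed polynomial in $a$, because $n\le s\le a$ and $m_1=O(a^4)$. This polynomial depends neither on $j$ nor on $c_5$: the program evaluates $f_\theta$, which takes fixed polynomial time for every blueprint, and never runs $M_j$. Choose $c_5$ large enough for the universal machine to complete this computation. Then $y$ is in the range of $\mathcal U_a$, a contradiction. \qed

\section{Online learning against efficient adversaries}\label{sec:online}

Following~\cite{BKLST25}, a size-$s$ adversary is a deterministic circuit of size $s$ that is run once per round and keeps a state. It receives the learner's last prediction and outputs the true label and the next example. Its labels must be consistent with a concept in the class.

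\begin{theorem}[Online analogue of Corollary~\ref{cor:owf}]
If one-way functions exist, there is a class of linear-size circuits such that:
\begin{enumerate}
\item[(i)] For every $s\ge n$, a learner with $O(s\log s)$ bits of advice and $\poly(s)$ time per round makes at most $\poly(s)$ mistakes in total against every size-$s$ adversary.
\item[(ii)] For every polynomial-size learner and polynomial number of rounds, a randomized unbounded adversary forces mistakes in a $\frac12-o(1)$ fraction of the rounds in expectation.
\end{enumerate}
\end{theorem}

\begin{proof}
Use the construction and learner of Lemma~\ref{lem:separation}. The learner does not consult $x_N$ until the message at scale $N$ has been determined. Each size-$s$ adversary with $N(s)=N$ therefore determines at most one string $y$, independently of the choice of $x_N$. There are fewer than $2^{N/2}$ such adversaries, so we may choose $x_N$ to avoid these strings as well. Lemmas~\ref{lem:force} and~\ref{lem:learner} then bound the number of mistakes by $2N^{2c_1c_3}n=\poly(s)$, as before. The learner only needs to store examples on which it errs.

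For (ii), the adversary draws $\theta$ as in Lemma~\ref{lem:hard} and presents independent examples from $\D_\theta$. In each round, the learner's prediction rule is a hypothesis computed by a polynomial-size PAC learner from the earlier examples. Its expected error is at least $(1-1/Z)(\frac12-Z^{-1/4})=\frac12-o(1)$.
\end{proof}

\end{document}
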